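\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rdim}{\operatorname{rdim}}

\begin{document}

\title[Essential dimension of pseudo-reflection groups]
{The essential dimension of a pseudo-reflection group at a prime:
a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan and Reichstein showed that the essential dimension of a finite
pseudo-reflection group at a prime $p$ is the largest dimension of a
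$\zeta_p$-eigenspace of one of its elements. Their argument depends on the
Shephard--Todd classification. We give a short direct proof, based on
Molien's formula, which needs no classification and no case analysis. It
works over every field whose characteristic does not divide the order of
the group.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $k$ and
$G \subset \GL(V)$ be a finite group. We always assume that $|G|$ is
invertible in $k$. The \emph{essential dimension} of $G$, introduced
in~\cite{bur}, is the smallest dimension of a faithful $G$-variety which
receives a dominant equivariant rational map from $V$. If one also allows
equivariant correspondences of degree prime to a given prime $p$, one obtains
the \emph{essential dimension at $p$}, written $\ed(G;p)$;
see~\cite[Section 1]{dr}.

Let $\zeta_p \in \bar{k}$ be a primitive $p$th root of unity, where
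$p \neq \Char(k)$. Adjoining $\zeta_p$ to $k$ does not affect $\ed(G;p)$.
When $\zeta_p \in k$, the theorem of N.~A.~Karpenko and
A.~S.~Merkurjev~\cite[Theorem 4.1]{km} gives
\begin{equation} \label{e.km}
\ed(G;p) = \rdim(P) \, ,
\end{equation}
where $P$ is a Sylow $p$-subgroup of $G$ and $\rdim(P)$ is the least
dimension of a faithful $k$-representation of $P$. This holds for every finite
group; the problem in any given case is to compute $\rdim(P)$.

A \emph{pseudo-reflection} is an element of finite order in $\GL(V)$ whose
fixed space is a hyperplane. M.~MacDonald~\cite{mm} found $\ed(G;p)$ for the
irreducible Weyl groups, one type at a time. A.~Duncan and Z.~Reichstein then
gave a single formula for all groups generated by pseudo-reflections. To state
it, write $V(g,\zeta_p)$ for the $\zeta_p$-eigenspace of $g$ in
$V \otimes_k \bar{k}$ and put
\[ a(p) = a_G(p) := \max_{g \in G} \, \dim V(g,\zeta_p) \, . \]
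For $p = \Char(k)$ put $a(p) := 0$.

\begin{thm}[{\cite[Theorem 1.1]{dr}}] \label{thm.main}
Let $G \subset \GL(V)$ be a finite group whose order is invertible in $k$,
and let $p$ be any prime.

\smallskip
(a) We have $\ed(G;p) \leqslant a(p)$.

\smallskip
(b) Equality holds if $G$ is generated by pseudo-reflections.
\end{thm}

The statement is uniform, but the proof of part (b) in~\cite{dr} is not.
It first establishes nine properties of a minimal counterexample. This step
uses Springer's theory of maximal eigenspaces~\cite{springer}, the theorem
that the stabilizer of such an eigenspace acts on it as a pseudo-reflection
group~\cite{lm}, Steinberg's theorem on pointwise stabilizers, and further
results on essential dimension. The counterexample is then lifted to
characteristic zero and compared with the Shephard--Todd list~\cite{st}.
Groups number $32$ and $34$ require special arguments, the latter based on
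work of J.~H.~Conway and N.~J.~A.~Sloane~\cite{cs}. The Sylow subgroups of
complex reflection groups have since been described by
K.~D.~Townsend~\cite{townsend}, again by way of the classification. We know of
no earlier proof of Theorem~\ref{thm.main}(b) which avoids it.

The purpose of this note is to give one. The idea is that it is enough to prove
the theorem \emph{up to a factor of two}. In Section~\ref{sect.estimates} we
deduce from Molien's formula that $a(p) < 2 \rdim(P)$ whenever $P \neq 1$. In
Section~\ref{sect.conclusion} we apply this estimate to suitable subgroups of
$G$ in order to compare \emph{irreducible} representations of $P$. Their
dimensions are powers of $p$, so the factor of two disappears.

Apart from~\eqref{e.km} and basic commutative algebra, we use four classical
facts. In stating them we take $k$ to be algebraically closed.

\smallskip
(F1) (Chevalley, Shephard--Todd; see~\cite[Chapter V, \S 5]{bourbaki}.)
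If $G$ is generated by pseudo-reflections and $n = \dim(V)$, then
$k[V]^G = k[f_1, \dots, f_n]$ for homogeneous polynomials $f_i$ whose degrees
$d_i$ satisfy $d_1 \cdots d_n = |G|$.

\smallskip
(F2) (Steinberg~\cite[Theorem 1.5]{steinberg}, Serre~\cite{serre68}.)
If $G$ is generated by pseudo-reflections, then so is the pointwise stabilizer
in $G$ of any subspace of $V$.

\smallskip
(F3) (Molien; see~\cite[Section 3.2]{dk}.)
If $H \subset \GL(W)$ is a finite group of order invertible in $k$ and
$w = \dim(W)$, then the Hilbert series of $k[W]^H$ is
\[ \frac{1}{|H|} \sum_{h \in H}
\frac{1}{(1 - \lambda_1(h) t) \cdots (1 - \lambda_w(h) t)} \, . \]
Here the $\lambda_j(h)$ are the eigenvalues of $h$, regarded as complex numbers
through a fixed isomorphism between the groups of $|H|$th roots of unity in $k$
and in $\bbC$.

\smallskip
(F4) (See~\cite[Sections 8.5 and 15.5]{serre77}.)
If $p \neq \Char(k)$, every irreducible representation of a finite $p$-group is
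induced from a $1$-dimensional representation of a subgroup. In particular, its
dimension is a power of $p$.

\smallskip
The standard proofs of these facts make no use of the classification.
Theorem~\ref{thm.main} also supplies the lower bounds
in~\cite[Theorems 1.3 and 1.4(b)]{dr}. The upper bounds in those theorems come
from separate geometric constructions, which we do not revisit.

\section{Proof of Theorem~\ref{thm.main}(a)} \label{sect.upper}

If $p = \Char(k)$, then $p$ does not divide $|G|$ and
$\ed(G;p) = 0 = a(p)$. For the rest of the paper we may therefore assume that
$p \neq \Char(k)$ and, after adjoining $\zeta_p$, that $\zeta_p \in k$.

Our argument for part (a) is essentially the one in~\cite{dr}. The lemma below
is a variant of~\cite[Lemma 2.1]{dr} and~\cite[Lemma 2.3]{mr}, arranged so that
it will serve for part (b) as well.

\begin{lem} \label{lem.socle}
Let $P \subset \GL(V)$ be a finite $p$-group and
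$V' = V_1 \oplus \dots \oplus V_r$ be a faithful $P$-subrepresentation of $V$
which is minimal under inclusion, with each $V_i$ irreducible. Let $P_i$ be the
kernel of the action of $P$ on $\bigoplus_{j \neq i} V_j$.

\smallskip
(a) For each $i$ there is an element $z_i \in P_i$, central in $P$, which acts
on $V_i$ as the scalar $\zeta_p$. In particular,
$\langle z_1, \dots, z_r \rangle \simeq (\bbZ/p\bbZ)^r$.

\smallskip
(b) If $z_i$ acts non-trivially on a representation $U$ of $P$, then $P_i$ acts
faithfully on $U$.
\end{lem}

\begin{proof}
Let $N \subset P_i$ be any non-trivial normal subgroup of $P$. By the
minimality of $V'$, the group $P_i$ itself is such a subgroup. Since $P$ is a
$p$-group, $N$ contains an element $z$ of order $p$ which is central in $P$.
The eigenspaces of $z$ are $P$-stable, so $z$ acts on $V_i$ as a scalar. This
scalar is not $1$, because $V'$ is faithful. Hence some power of $z$ acts as
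$\zeta_p$ on $V_i$ and trivially on the other summands. Only one element of $P$
can act on $V'$ in this way; call it $z_i$. This proves (a), and shows that
$z_i$ lies in every $N$ as above.

In the situation of (b), the kernel of the action of $P_i$ on $U$ is normal in
$P$ and does not contain $z_i$. It is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
Apply Lemma~\ref{lem.socle} to a Sylow $p$-subgroup $P$ of $G$. The product
$z_1 \cdots z_r$ acts on $V'$ as the scalar $\zeta_p$. By~\eqref{e.km},
\begin{equation} \label{e.upper}
\ed(G;p) = \rdim(P) \leqslant \dim(V') \leqslant a(p) \, ,
\end{equation}
as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}(b): Two estimates}
\label{sect.estimates}

From now on $G$ is generated by pseudo-reflections and $P$ is a Sylow
$p$-subgroup of $G$. By~\eqref{e.upper}, it remains to prove that
$\rdim(P) \geqslant a(p)$. Extending the base field cannot increase $\rdim(P)$
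and does not change $a(p)$, so we take $k$ to be algebraically closed. We write
$\nu$ for the $p$-adic valuation on $\bbZ$.

\begin{lem} \label{lem.index}
Let $H$ be a subgroup of $G$ and $W \subset V$ be a faithful
$H$-subrepresentation. Then
\[ a(p) \leqslant \dim(W) + \nu([G:H]) \, . \]
\end{lem}

\begin{proof}
Let $f_i$ and $d_i$ be as in (F1), let $b$ be the number of indices $i$ with
$p \mid d_i$, and set $w = \dim(W)$.

We first check that $a(p) \leqslant b$. If $v \in V(g,\zeta_p)$, then
$f_i(v) = f_i(gv) = \zeta_p^{d_i} f_i(v)$. Thus all but at most $b$ of the
$f_i$ vanish identically on $V(g,\zeta_p)$. Since $k[V]$ is a finite module
over $k[V]^G$, the only common zero of $f_1, \dots, f_n$ is the origin. Hence
$\dim V(g,\zeta_p) \leqslant b$.

It now suffices to show that $p^{b-w}$ divides $[G:H]$ when $b > w$.
Restriction of functions makes $k[W]$ a finite graded module over
$k[V]^G = k[f_1, \dots, f_n]$. Its submodule $k[W]^H$ is then finite as well.
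By the Hilbert--Serre theorem~\cite[Theorem 11.1]{am}, the Hilbert series
$F(t)$ of $k[W]^H$ satisfies
\[ Q(t) := F(t) \prod_{i=1}^n (1 - t^{d_i}) \in \bbZ[t] \, . \]
Consider the rational function
\begin{equation} \label{e.R}
R(t) := \frac{Q(t)}{(1-t)^{n-w}}
= (1-t)^w F(t) \cdot \prod_{i=1}^n \frac{1 - t^{d_i}}{1-t} \, .
\end{equation}

Since $H$ acts faithfully on $W$, only the term $h = 1$ in (F3) has a pole of
order $w$ at $t = 1$. Thus $(1-t)^w F(t)$ takes the value $1/|H|$ there, and
\[ R(1) = \frac{d_1 \cdots d_n}{|H|} = [G:H] \, . \]
In particular, $R$ has no pole at $1$. So $(1-t)^{n-w}$ divides $Q(t)$, and
$R(t) \in \bbZ[t]$.

At a primitive $p$th root of unity in $\bbC$, the product over $i$
in~\eqref{e.R} vanishes to order $b$, while $F$ has a pole of order at most $w$
by (F3). Hence $R$ vanishes there to order at least $b - w$. It follows that
the monic polynomial $(1 + t + \dots + t^{p-1})^{b-w}$ divides $R(t)$ in
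$\bbZ[t]$. Setting $t = 1$, we see that $p^{b-w}$ divides $[G:H]$.
\end{proof}

\begin{prop} \label{prop.two}
If $P \neq 1$, then $a(p) < 2 \rdim(P)$.
\end{prop}

\begin{proof}
Let $U$ be a faithful representation of $P$ of dimension
$m = \rdim(P) \geqslant 1$. By (F4), $U$ is a direct sum of $m$ lines which are
permuted by $P$. Let $A \subset P$ be the kernel of this permutation action.
Then $A$ embeds in $(k^*)^m$ and $[P:A]$ divides $m!$, so
\[ \nu([G:A]) = \nu([P:A]) \leqslant \nu(m!)
= \sum_{j \geqslant 1} \left\lfloor \frac{m}{p^j} \right\rfloor < m \, . \]
Let $W \subset V$ be a minimal faithful $A$-subrepresentation. Its irreducible
summands are lines, because $A$ is abelian. By Lemma~\ref{lem.socle}(a), $A$
contains $(\bbZ/p\bbZ)^{\dim(W)}$. As $A$ embeds in $(k^*)^m$, this forces
$\dim(W) \leqslant m$. Lemma~\ref{lem.index} now gives
$a(p) \leqslant \dim(W) + \nu([G:A]) < 2m$.
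\end{proof}

\begin{remark}
The inequality $a(p) \leqslant b$ and its proof are due to
T.~A.~Springer~\cite[Section 3]{springer}. The technique of studying Hilbert
series of invariants at roots of unity is also classical; see~\cite{springer}.
For $W = V$, the polynomial $R(t)$ is the $t$-analogue of $[G:H]$ familiar from
the cyclic sieving phenomenon~\cite{rsw}. Passing to a diagonal subgroup at the
cost of $\nu(m!)$ is a standard device in bounds of Minkowski--Schur type for
the orders of finite linear groups.
\end{remark}

\section{Proof of Theorem~\ref{thm.main}(b): Conclusion}
\label{sect.conclusion}

Let $V' = V_1 \oplus \dots \oplus V_r$, $P_i$ and $z_i$ be as in
Lemma~\ref{lem.socle}. Since $[G:P]$ is prime to $p$, Lemma~\ref{lem.index}
with $H = P$ and $W = V'$ gives
\begin{equation} \label{e.lower}
a(p) \leqslant \dim(V') \, .
\end{equation}
We will show that no faithful representation of $P$ has smaller dimension than
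$V'$.

\begin{lem} \label{lem.irreducible}
If $U$ is an irreducible representation of $P$ on which $z_i$ acts
non-trivially, then $\dim(U) \geqslant \dim(V_i)$.
\end{lem}

\begin{proof}
Let $G_i \subset G$ be the pointwise stabilizer of
$\bigoplus_{j \neq i} V_j$. By (F2), $G_i$ is generated by pseudo-reflections.
It is normalized by $P$, and $P \cap G_i = P_i$. Thus
$[G_i : P_i] = [G_i P : P]$ is prime to $p$, that is, $P_i$ is a Sylow
$p$-subgroup of $G_i$. The group $P_i$ is non-trivial, and it acts faithfully
on $U$ by Lemma~\ref{lem.socle}(b). Moreover, $z_i \in G_i$ and
$V_i \subset V(z_i,\zeta_p)$. Applying Proposition~\ref{prop.two} to
$G_i \subset \GL(V)$, we obtain
\[ \dim(V_i) \leqslant a_{G_i}(p) < 2 \rdim(P_i) \leqslant 2 \dim(U)
\leqslant p \dim(U) \, . \]
Both $\dim(V_i)$ and $\dim(U)$ are powers of $p$ by (F4). Hence
$\dim(V_i) \leqslant \dim(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
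Let $U = U_1 \oplus \dots \oplus U_s$ be a faithful representation of $P$, with
each $U_j$ irreducible. The central element $z_i$ acts on $U_j$ as a scalar
$\zeta_p^{c_{ij}}$, where $c_{ij} \in \bbF_p$. Since
$\langle z_1, \dots, z_r \rangle \simeq (\bbZ/p\bbZ)^r$ acts faithfully on $U$,
the $r \times s$ matrix $(c_{ij})$ has rank $r$. Choose a non-zero $r \times r$
minor and a non-zero term in its expansion. After renumbering the $U_j$, we may
assume that this term is $\pm c_{11} \cdots c_{rr}$. Then $z_i$ acts
non-trivially on $U_i$ for $i = 1, \dots, r$. By Lemma~\ref{lem.irreducible}
and~\eqref{e.lower},
\[ \dim(U) \geqslant \sum_{i=1}^r \dim(U_i) \geqslant \sum_{i=1}^r \dim(V_i)
= \dim(V') \geqslant a(p) \, . \]
Thus $\rdim(P) \geqslant a(p)$, and the proof is complete.
\end{proof}

\begin{remark}
All the inequalities in~\eqref{e.upper} are now equalities. So, when
$\zeta_p \in k$, every minimal faithful $P$-subrepresentation of $V$ has
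dimension $\rdim(P)$; this is~\cite[Corollary 5.1]{dr}. Moreover, the proof of
Lemma~\ref{lem.index} shows that $a(p) \leqslant b \leqslant \dim(V')$.
Hence, for $p \neq \Char(k)$,
\[ \ed(G;p) = a(p) = | \{ i \, : \, p \text{ divides } d_i \} | \, . \]
The second equality is the prime case of Springer's
formula~\cite[Theorem 3.4(i)]{springer}, which we did not need to assume.
\end{remark}

\begin{example}
As an illustration, take the last case treated in~\cite[Section 4]{dr}. Here
$G \subset \GL_6$ is the Mitchell group, number $34$ in~\cite{st}, and $p = 3$.
This group contains the scalar $\zeta_3$, so $a(3) = 6$ and $V' = V$
by~\eqref{e.lower}. It has no pseudo-reflections of order $3$, so no $V_i$ is a
line. Thus $V = V_1 \oplus V_2$, with both summands of dimension $3$. By
Proposition~\ref{prop.two}, applied to $G_i$, an irreducible representation of
$P$ on which $z_i$ acts non-trivially has dimension greater than $3/2$, hence at
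least $3$. A faithful representation of $P$ has two such summands, and so
$\ed(G;3) = 6$.
\end{example}

\end{document}
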